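\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\tO{\widetilde O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Shotgun assembly threshold for the randomly labeled hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each vertex of the $n$-dimensional hypercube receives one of $q$ labels, independently and uniformly. The task is to recover the labeling, up to a symmetry of the cube, from the multiset of its labeled balls of radius one. We prove that the probability that this is possible jumps from $o(1)$ to $1-o(1)$ at $q=c_*n$, where $c_*\approx 0.37$ is defined through the entropy of the Poisson distribution. Przykucki, Roberts and Scott (2022) showed that $\Omega(n)$ labels are necessary and that $n^{2+o(1)}$ labels suffice, and they posed the problem of narrowing this gap. Our result closes it.
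\end{abstract}

\section{Introduction}
In a shotgun assembly problem one is handed all the local pieces of a large structure, with their positions erased, and is asked to put the structure back together. The general framework is due to Mossel and Ross \cite{MR19}. It has since been studied for random jigsaw puzzles \cite{BBN17,Martinsson19}, for Erd\H{o}s--R\'enyi graphs \cite{GM22,HT21,JKRS22,Chen26}, and for random labelings of a lattice box of fixed dimension, where the sharp threshold was found by Ding and Liu \cite{DL23} (see \cite{DPZ23,GGJ26} for later developments).

This paper concerns the hypercube model of Przykucki, Roberts and Scott \cite{PRS22}, in which it is the dimension that grows. Let $Q_n=\{0,1\}^n$, with $u\sim v$ when $u$ and $v$ differ in one coordinate, and let $N(v)$ be the set of neighbors of $v$. Let $\sigma(v)$, $v\in Q_n$, be independent and uniform on $[q]=\{1,\ldots,q\}$. The \emph{type} of $v$ is the vector
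\[
T(v)=\sum_{u\in N(v)}\mathbf e_{\sigma(u)}\in\mathbb Z^q,
\]
which records how many neighbors of $v$ carry each label. The \emph{view} $(\sigma(v),T(v))$ is the labeled ball of radius one around $v$, up to isomorphism. The \emph{profile} of $\sigma$ is the multiset of its $2^n$ views. Two labelings are \emph{equivalent} if they differ by one of the $2^nn!$ automorphisms of $Q_n$. We call $\sigma$ \emph{identifiable} ($1$-distinguishable in the language of \cite{PRS22}) if every labeling with the same profile is equivalent to $\sigma$.

It was shown in \cite{PRS22} that, with probability tending to 1, the labeling is not identifiable when $q=o(n)$, and that
\begin{equation}\label{eq-PRS}
\sigma\mbox{ is identifiable when } q\geq n^{2+C/\sqrt{\log n}},
\end{equation}
where $C$ is an absolute constant \cite[Theorem 1.6]{PRS22}. The problem of narrowing the gap was raised there, and to our knowledge neither bound has been improved. We show that the transition is sharp and locate it. Let $H(\lambda)$ be the entropy of the Poisson distribution with mean $\lambda$ (all logarithms are natural), and let $c_*\approx0.37$ be the unique solution of
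\[
c_*\,H(1/c_*)=\log 2 .
\]

\begin{thm}\label{thm-main}
There is an absolute constant $\gamma>0$ for which the following holds as $n\to\infty$.

If $2\leq q\leq c_*n-n^{1-\gamma}$, then with probability tending to 1 the labeling is not identifiable.

If $q\geq c_*n+n^{1-\gamma}$, then with probability tending to 1 the labeling is identifiable.
\end{thm}

\begin{remark}
At $q=c_*n$ the entropy of a type crosses $\log|Q_n|$, so this is the point where a \emph{typical} view becomes unique. The idea that this should already suffice is taken from Ding and Liu \cite{DL23}. On the lattice they show that the non-unique boxes form small clusters, recover everything outside these clusters, and then attack what is left from its boundary. Lemma~\ref{lem-good} is our version of their cluster estimate \cite[Lemma 3.6]{DL23}, and Step 3 below plays the role of their last step.
\end{remark}

\begin{remark}
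On the lattice, neighboring boxes overlap almost entirely, so a unique box can be extended greedily. This is not available in the hypercube, since two balls of radius one share at most two vertices. The proof in \cite{PRS22} takes a bijection that preserves views and shows that it approximately maps neighborhoods to neighborhoods. We also study such bijections, and as in \cite{PRS22,HT21} we pass from an approximate statement to an exact one. The new point is to work on spheres of large radius $k$. Each label just outside such a sphere is seen from $k+1$ of its vertices, and asking $k+1$ views to share a label is a strong constraint even when $q$ is of order $n$. The reduction to competing labelings that are themselves typical is adapted from Martinsson \cite[Proposition 4.2]{Martinsson19}.
\end{remark}

\begin{remark}
We have not tried to optimize $\gamma$. Also, in contrast with \cite{DL23}, the proof does not give an efficient algorithm. We do not know whether recovery in time $2^{O(n)}$ is possible when $q$ is of order $n$.
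\end{remark}

\noindent{\bf Notation.} We identify vertices with subsets of $[n]$ and write $+$ for symmetric difference, with $K+a$ short for $K+\{a\}$. The sphere of radius $m$ around $x$ is $S_m(x)=\{z:|x+z|=m\}$. We often use the fact that two distinct vertices have at most two common neighbors. Throughout, $n$ is large and
\[
L=\lceil n^\gamma\rceil,\qquad \Delta=n/L^2,\qquad k=L^4,\qquad R=L^{13},\qquad D=L^{14}.
\]
The notation $\tO(\cdot)$ hides a factor $CL^C$, where $C$ is an absolute constant that does not depend on $\gamma$. It is used finitely many times, and we fix $\gamma$ so small that all such factors, and all powers of $L$ that appear, are at most $n^{1/10}$. \emph{Almost all} means all but a fraction $\tO(n^{-1/2})$.

\section{Proof of non-identifiability}\label{sec:non}

For a type $t$, put
\[
\iota(t)=-\log\P(T(v)=t)=n\log q-\log n!+\sum_{j=1}^q\log t_j!\,,
\]
and let $h(c)=cH(1/c)$. The following lemma is used in both halves of the theorem.

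\begin{lemma}\label{lem-entropy}
The equation $h(c)=\log 2$ has a unique solution $c_*$, and $c_*\in(0,1)$. For each $v$, with probability at least $1-e^{-n/L^5}$ we have
\begin{align*}
\iota(T(v))&\leq n\log2-2\Delta &&\mbox{if } 2\le q\leq c_*n-n^{1-\gamma},\\
\iota(T(v))&\geq n\log2+2\Delta &&\mbox{if } q\geq c_*n+n^{1-\gamma}.
\end{align*}
\end{lemma}
\begin{proof}
If $\xi$ is Poisson with mean $\lambda$, then $H(\lambda)=\lambda-\lambda\log\lambda+\E\log\xi!$, and hence
\[
H''(\lambda)=-\frac1\lambda+\E\log\frac{\xi+2}{\xi+1}\leq-\frac1\lambda+\E\frac1{\xi+1}=-\frac{e^{-\lambda}}\lambda<0.
\]
Since $H(0+)=0$, it follows that $h'(c)=H(1/c)-H'(1/c)/c>0$. Moreover $h(1)>1$, and $h(0+)=0$ because $H(\lambda)=O(\log\lambda)$ as $\lambda\to\infty$. This proves the first claim.

We next show that $\E\iota(T(v))$ lies at distance at least $3\Delta$ from $n\log 2$, on the stated side. If $q\leq c_0n$ for a small constant $c_0$, then this entropy is at most $\log\binom{n+q}{q}\leq n/2$. If $q\geq3n$, it is at least $n\log3$. For $c_0n\leq q\leq3n$, couple $\zeta\sim\mathrm{Bin}(n,1/q)$ with a Poisson variable $\xi$ of mean $n/q$ so that $\P(\zeta\neq\xi)=O(1/n)$. The second moments of $\log\zeta!$ and $\log\xi!$ are bounded, so by Cauchy--Schwarz their means differ by $O(n^{-1/2})$. Stirling's formula then gives
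\[
\E\iota(T(v))=n\log q-\log n!+q\,\E\log\zeta!=nh(q/n)+O(\sqrt n).
\]
This suffices, because $h'$ is bounded away from zero on $[c_0,3]$ and $n^{1-\gamma}\gg\Delta\gg\sqrt n$.

Finally, changing one label changes $\iota(T(v))$ by at most $\log n$. By the bounded differences inequality \cite{McDiarmid89}, a deviation of $\Delta$ from the mean has probability at most $2\exp(-2\Delta^2/(n\log^2n))\leq e^{-n/L^5}$.
\end{proof}

Now assume $2\leq q\leq c_*n-n^{1-\gamma}$. We count profiles as in \cite{PRS22,Martinsson19}, except that we treat typical and atypical views separately. A similar separation is used for non-uniform lattice labelings in \cite{GGJ26}.

Call a type $t$ \emph{common} if $\iota(t)\leq n\log2-2\Delta$. There are at most $2^ne^{-2\Delta}$ common types, since their probabilities sum to at most 1. By Lemma~\ref{lem-entropy} and Markov's inequality, with probability $1-o(1)$ at most $2^n/n^2$ vertices have a type that is not common. The profile of such a labeling is specified by the multiplicities of the views with common type, together with a list of the remaining views. So the number of these profiles is at most
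\[
(2^n+1)^{q2^ne^{-2\Delta}}\,(q^{n+1}+1)^{2^n/n^2}=e^{o(2^n)}.
\]
Each profile belongs to at most $2^nn!$ identifiable labelings. Therefore
\[
\P(\sigma\mbox{ is identifiable})\leq o(1)+2^nn!\,e^{o(2^n)}q^{-2^n}=o(1),
\]
which is the first half of Theorem~\ref{thm-main}.

\section{Proof of identifiability}\label{sec:id}

In view of \eqref{eq-PRS}, we may assume from now on that
\[
c_*n+n^{1-\gamma}\leq q\leq n^3.
\]
Fix an absolute constant $\delta>0$ with $(1-1/q)^n\geq2\delta$. A type $t$ is \emph{regular} if $\iota(t)\geq n\log2+2\Delta$ and at least $\delta q$ labels do not occur in $t$. A vertex $v$ is \emph{open} if $T(v)$ is regular and $\|T(v)-T(v')\|_1>2R$ for every $v'\neq v$. Otherwise $v$ is \emph{closed}. A labeling is \emph{good} if every ball of radius $R$ contains at most $L^6$ closed vertices.

\begin{lemma}\label{lem-good}
With probability tending to 1, the labeling $\sigma$ is good.
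\end{lemma}

A \emph{reassembly} of $\sigma$ is a pair $(\sigma',f)$, where $\sigma'$ is a good labeling and $f$ is a bijection of $Q_n$ with
\[
\sigma'(z)=\sigma(f(z))\quad\mbox{and}\quad T'(z)=T(f(z))\qquad\mbox{for all }z\in Q_n.
\]
Here $T'$ denotes types under $\sigma'$. If $(\sigma',f)$ is a reassembly and $\alpha$ is an automorphism, then $(\sigma'\circ\alpha^{-1},f\circ\alpha^{-1})$ is also a reassembly. We analyze reassemblies in three steps.

\medskip
\noindent{\bf Step 1: rigidity on spheres.} On each sphere of radius $k$, the map $f$ is close to an automorphism, which may depend on the sphere.

\begin{proposition}\label{prop-1}
With probability tending to 1, for every reassembly $(\sigma',f)$ and every $x\in Q_n$ there are a vertex $\alpha(x)$ and a permutation $\pi_x$ of $[n]$ such that $f(x+I)=\alpha(x)+\pi_x(I)$ for almost all $k$-sets $I\subset[n]$.
\end{proposition}

\noindent{\bf Step 2: gluing.} A single automorphism works for all spheres.

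\begin{proposition}\label{prop-2}
With probability tending to 1, for every reassembly $(\sigma',f)$ there is an automorphism $\alpha$ such that, for every $x\in Q_n$, we have $f=\alpha$ on almost all of $S_{k+1}(x)$.
\end{proposition}

\noindent{\bf Step 3: removing the last errors.} A set of disagreements that is sparse everywhere must be empty.

\begin{proposition}\label{prop-3}
With probability tending to 1, the following holds for every reassembly $(\sigma',f)$. If $\sigma'$ and $\sigma$ agree on at least three quarters of every sphere of radius $k+1$, then $\sigma'=\sigma$.
\end{proposition}

Let us deduce the theorem from these statements. By Propositions~\ref{prop-2} and~\ref{prop-3}, with probability $1-o(1)$ every reassembly satisfies $\sigma'\circ\alpha^{-1}=\sigma$ for some automorphism $\alpha$. Let $\mathcal G$ be the set of good labelings that are equivalent to every good labeling with the same profile. Together with Lemma~\ref{lem-good}, we have shown that $\P(\sigma\in\mathcal G)=1-o(1)$.

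It remains to deal with competitors that are not good. Distinct equivalence classes in $\mathcal G$ have distinct profiles, and each non-identifiable class in $\mathcal G$ shares its profile with a class that is not good. So the number of non-identifiable classes in $\mathcal G$ is at most the number of classes that are not good. A nontrivial automorphism fixes at most half of the vertices, so it preserves at most $q^{3\cdot2^n/4}$ labelings. Hence all but at most $2^nn!\,q^{3\cdot2^n/4}$ classes have the full size $2^nn!$, and
\[
\P(\sigma\in\mathcal G\mbox{ and $\sigma$ is not identifiable})\leq\P(\sigma\mbox{ is not good})+(2^nn!)^2q^{-2^n/4}=o(1).
\]
This proves the second half of Theorem~\ref{thm-main}. The three subsections below supply the missing proofs.

\subsection{Proofs for Step 1}

By Lemma~\ref{lem-entropy}, and the bounded differences inequality applied to the number of absent labels, $T(v)$ is irregular with probability at most $2e^{-n/L^5}$. Suppose that we condition on the labels of a fixed set containing at most $2\sqrt n$ neighbors of $v$. This multiplies the probability of any event concerning $T(v)$ by at most $q^{2\sqrt n}\leq e^{6\sqrt n\log n}$. So under any such conditioning,
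\begin{equation}\label{eq-conditional}
\P(T(v)\mbox{ is irregular}\mid\cdot\,)\leq e^{-n/(2L^5)},\qquad
\P(T(v)=t\mid\cdot\,)\leq2^{-n}e^{-\Delta}\ \mbox{ for regular }t.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-good}]
Fix $r=2L^5$ distinct vertices and expose their neighborhoods one after another. By \eqref{eq-conditional}, all their types are irregular with probability at most $e^{-n}$. There are at most $2^n(n+1)^{Rr}=2^{n+o(n)}$ ways to choose $r$ vertices in a ball of radius $R$. So with probability $1-o(1)$ no such ball contains $2L^5$ vertices of irregular type.

Suppose that some ball of radius $R$ contains $4L^2$ closed vertices of regular type, and now let $r=2L^2$. We can greedily choose pairs $(a_i,b_i)$, $i\leq r$, such that $a_i$ lies in the ball and has regular type, $\|T(a_i)-T(b_i)\|_1\leq2R$, and $a_i\notin\{a_1,\ldots,a_{i-1},b_1,\ldots,b_i\}$. For a fixed sequence of pairs, expose $N(b_1),N(a_1),N(b_2),N(a_2),\ldots$ in this order. At most $q^{2R}$ types lie within distance $2R$ of a given one. By \eqref{eq-conditional}, the probability that such a sequence exists is at most
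\[
2^n\big((n+1)^R\,2^n\cdot q^{2R}\,2^{-n}e^{-\Delta}\big)^r=2^ne^{-2n+o(n)}=o(1).
\]
Since $2L^5+4L^2\leq L^6$, the lemma follows.
\end{proof}

We next single out a part of $f$ that is cheap to describe. A \emph{chart} of size $s\geq n$ consists of a vertex $x$, a radius $1\leq m<R$, sets $S^\circ\subset S\subset S_m(x)$ with $|S|=s$, and an injection $\varphi:S^\circ\to Q_n$ whose image can be covered by at most $2s/\sqrt n$ balls of radius $R+1$. Choosing in turn $x$, $m$, $S$, $S^\circ$, the balls and $\varphi$, we see that the number of charts of size $s$ is at most
\begin{equation}\label{eq-charts}
2^n\cdot R\cdot n^{Rs}\cdot2^s\cdot2^{2s\sqrt n}\cdot\big(s(n+1)^{R+1}\big)^s\leq e^{2s\sqrt n}.
\end{equation}

Let $(\sigma',f)$ be a reassembly and let $S\subset S_m(x)$, with $1\le m<R$ and $|S|=s\geq n$. Call $z\in S$ \emph{crowded} if at least $\sqrt n$ points of $f(S)$ lie within distance 2 of $f(z)$. Call $z$ \emph{isolated} if it is not crowded and $|f(z)+x|>R+1$. Let $S^\circ$ be the set of vertices of $S$ that are not isolated, and let $\varphi=f|_{S^\circ}$.

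This is a chart, which we call the chart \emph{induced} on $S$. Indeed, among the images of crowded vertices take a maximal family with mutual distances at least 5. The balls of radius 2 around its members are disjoint, so it has at most $s/\sqrt n$ members. The balls of radius $R+1$ around these members and around $x$ cover $f(S^\circ)$.

For an arbitrary chart, write
\[
A=\varphi(S^\circ),\qquad Y=\{y\in S_{m+1}(x):N(y)\cap S\neq\emptyset\},\qquad C_y=\varphi(N(y)\cap S^\circ)\ \mbox{ for }y\in Y.
\]
Then $|Y|\leq ns$ and $|C_y|\leq R$. A vertex is \emph{heavy} if it has more than $D$ neighbors in $A$, and \emph{light} otherwise. Call $y\in Y$ \emph{rich} if $|C_y|\geq3L$. A \emph{center} of a rich $y$ is a light vertex $u$ with $|C_y\setminus N(u)|<L$. There is at most one, because two centers would have more than two common neighbors. When it exists we denote it by $g(y)$. All these objects depend only on the chart, and not on $\sigma$.

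Let $U$ be the set of heavy vertices. We claim that
\begin{equation}\label{eq-heavy}
\sum_{u\in U}|N(u)\cap A|\leq Ds.
\end{equation}
By the edge-isoperimetric inequality \cite{Hart76}, a set $V\subset Q_n$ spans at most $\frac12|V|\log_2|V|$ edges. Take $V=A\cup U$, for which $|V|\leq(n+1)s\leq2n^R$ and so $\log_2|V|\leq D/2$. The sum in \eqref{eq-heavy} is then at most $(s+|U|)D/2$. It is also at least $D|U|$. Thus $|U|\leq s$, and \eqref{eq-heavy} follows.

We need three lemmas. The first says that a label cannot nearly always turn up in a type to which it does not contribute. A \emph{test list} of length $M$ is a family of pairs of vertices $(u_i,v_i)_{i\leq M}$ in which the $u_i$ are distinct and $u_i\notin N(v_i)$. Test $i$ \emph{passes} if $T(v_i)$ is regular and the label $\sigma(u_i)$ occurs in $T(v_i)$. Otherwise it \emph{fails}.

\begin{lemma}\label{lem-tests}
For a fixed test list of length $M$, the probability that fewer than $\delta M/8$ tests fail is at most $4e^{-\delta^3M/16}$.
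\end{lemma}
\begin{proof}
Let $r=\lfloor\delta M/8\rfloor$. The bound is trivial if $r=0$, so assume $r\geq1$. Let $J$ be a uniform $r$-subset of $[M]$, independent of $\sigma$, and write $u_J=\{u_j:j\in J\}$. Let $\Lambda_i$ be the set of labels on $N(v_i)\setminus u_J$. Let $Z$ count the $i\in J$ with $|\Lambda_i|\leq(1-\delta)q$ and $\sigma(u_i)\in\Lambda_i$. Given $J$ and the labels outside $u_J$, the variable $Z$ is dominated by $\mathrm{Bin}(r,1-\delta)$. By Hoeffding's inequality,
\[
\P(Z\geq(1-\delta/2)r)\leq e^{-\delta^2r/2}.
\]
Now fix a labeling for which fewer than $\delta M/8$ tests fail. For each passing $i$, choose $w_i\in N(v_i)$ with $\sigma(w_i)=\sigma(u_i)$, and note that $w_i\neq u_i$. Such an $i$ is counted by $Z$ if $i\in J$ and $w_i\notin u_J$. Since $\P(w_i\in u_J\mid i\in J)\leq r/M\leq\delta/8$, the average of $r-Z$ over $J$ is at most $\delta r/4$. By Markov's inequality, $Z\geq(1-\delta/2)r$ for at least half of the sets $J$. So the probability in the lemma is at most $2e^{-\delta^2r/2}\leq4e^{-\delta^3M/16}$.
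\end{proof}

Suppose that a fixed rule attaches a test list to each chart. Apply Lemma~\ref{lem-tests} to the lists with $M\geq48\delta^{-3}s\sqrt n$ and take a union bound using \eqref{eq-charts}. With probability $1-o(1)$, every chart then satisfies
\begin{equation}\label{eq-tests}
M=O\big(\#\{\mbox{failed tests}\}+s\sqrt n\big).
\end{equation}
We will use this for two rules.

The second lemma says that if many views share a label, then they nearly always get it from a single vertex.

\begin{lemma}\label{lem-centers}
With probability tending to 1, for every reassembly and every chart that it induces, all but $\tO(s\sqrt n)$ rich vertices $y\in Y$ have the following properties:
\begin{enumerate}[(a)]
\item $y$ has a center, and $\sigma'(y)=\sigma(g(y))$;
\item $g(y)=y$ or $\sigma'(y)\neq\sigma(y)$;
\item $C_y\subset N(g(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a chart and a rich $y$. A \emph{hub} for $y$ is a vertex with at least two neighbors in $C_y$. There are at most $R^2$ hubs. Let $\mathcal A_y$ be the event that at least one of the following holds.
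\begin{enumerate}[(i)]
\item Two distinct vertices, each of which is a hub or $y$ itself, have the same label.
\item There are a label $j$ and a set $C'$ with $|C'|\geq L$, equal to $C_y$ or to $C_y\setminus N(u)$ for a hub $u$, such that each $v\in C'$ has a neighbor with label $j$ that is not a hub.
\end{enumerate}
Once the hubs are removed, the neighborhoods of the vertices of $C_y$ are disjoint. Hence
\[
\P(\mathcal A_y)\leq(R^2+1)^2/q+q(R^2+1)(1-2\delta)^L=\tO(1/n).
\]
We use the van den Berg--Kesten--Reimer inequality \cite{Reimer00} (see \cite[Theorem 8]{Warnke16} for this form). It states that in a finite product probability space, the probability that given events occur \emph{disjointly}, meaning that they are forced by the values on pairwise disjoint sets of coordinates, is at most the product of their probabilities. With $r=\lceil s\sqrt n\rceil$, the probability that some $r$ of the events $\mathcal A_y$ occur disjointly is therefore at most
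\[
\frac1{r!}\Big(\sum_y\P(\mathcal A_y)\Big)^r\leq\big(\tO(s)/r\big)^r\leq e^{-3s\sqrt n}.
\]
By \eqref{eq-charts}, with probability $1-o(1)$ this happens for no chart. We assume so from now on.

Consider a chart induced by a reassembly. For each $z\in S^\circ$ we have $T'(z)=T(f(z))$, so there is a bijection $F_z:N(z)\to N(f(z))$ with $\sigma(F_z(y))=\sigma'(y)$. Let
\[
W_y=\{F_z(y):z\in N(y)\cap S^\circ\}.
\]
Under $\sigma$, every vertex of $W_y$ has label $\sigma'(y)$. A vertex $u$ lies in at most $|N(u)\cap A|$ of the sets $W_y$. So by \eqref{eq-heavy}, at most $Ds$ of these sets contain a heavy vertex.

Let $y$ be rich, and suppose that $W_y$ contains no heavy vertex. We claim that either (a) and (b) hold, or the values of $\sigma$ on $W_y\cup\{y\}$ force $\mathcal A_y$. There are three cases.
\begin{itemize}
\item If $W_y$ contains two hubs, then (i) is forced.
\item If $W_y$ contains no hub, then (ii) is forced with $C'=C_y$.
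\item Suppose that $W_y$ contains exactly one hub $u$. If $|C_y\setminus N(u)|\geq L$, then (ii) is forced with $C'=C_y\setminus N(u)$. Otherwise $u=g(y)$ and (a) holds. If (b) then fails, we have $u\neq y$ and $\sigma(u)=\sigma(y)$, which forces (i).
\end{itemize}
For these $y$, each set $W_y\cup\{y\}$ has at most $R+1$ elements, and each vertex lies in at most $D+1$ of the sets. So any family of them has a pairwise disjoint subfamily of relative size at least $1/((R+1)(D+1))$. It follows that (a) or (b) fails for at most $Ds+(R+1)(D+1)r=\tO(s\sqrt n)$ rich vertices.

We turn to (c). Given a chart, consider each vertex $u$ that is the center of some $y$ with $C_y\not\subset N(u)$. By a fixed rule choose one such $y=y_u$ and one $v_u\in C_{y_u}\setminus N(u)$. The pairs $(u,v_u)$ form a test list, of length $M$ say. In an induced chart we have $v_u=f(z)$ for some $z\in S$ adjacent to $y_u$. If $y_u$ satisfies (a), then $\sigma(u)=\sigma'(y_u)$ occurs in $T'(z)=T(v_u)$. So the test can fail only if $y_u$ violates (a), or is adjacent to one of the at most $L^6$ vertices $z\in S$ with $T'(z)$ irregular. The $y_u$ are distinct and $n\leq s$, so \eqref{eq-tests} gives $M=\tO(s\sqrt n)$. Finally, $y$ is determined by any two of its neighbors in $S$, so a light vertex is the center of at most $D^2$ vertices $y$. Hence (c) fails for at most $D^2M=\tO(s\sqrt n)$ vertices that have a center.
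\end{proof}

The third lemma is where the value of $c_*$ matters most. There are $2^n$ possible images for an isolated vertex, and its type has just enough entropy to pay for this choice.

\begin{lemma}\label{lem-isolated}
With probability tending to 1, the following holds for every reassembly and every chart that it induces. Let $\psi$ be either the identity on $Y$ or the partially defined map $g$. Let $X$ be the set of $y\in Y$ at which $\psi$ is undefined or $\sigma'(y)\neq\sigma(\psi(y))$. Then
\[
n\,|S\setminus S^\circ|\leq L^3|X|+\tO(s\sqrt n).
\]
\end{lemma}
\begin{proof}
Let $S^*$ be the set of isolated $z$ with $T'(z)$ regular. Put $r=|S^*|$ and $\ell=|X|$. Since $\sigma'$ is good, $|S\setminus S^\circ|\leq r+L^6$. We record the following data: the chart; the choice of $\psi$; the sets $S^*$ and $X$; the values of $\sigma'$ on $X$ and on the at most $Rs$ neighbors of $S$ in $S_{m-1}(x)$; and the map $f|_{S^*}$. We have $\binom{ns}{\ell}\leq n^\ell(1+1/n)^{ns}\leq n^\ell e^s$. So for given $s,\ell,r$, the number of possible records is at most
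\[
e^{2s\sqrt n}\cdot2\cdot2^s\cdot n^\ell e^s\cdot q^{\ell+Rs}\cdot2^{nr}\leq e^{3s\sqrt n}\,n^{4\ell}\,2^{nr}.
\]

Fix a possible record. For $z\in S^*$, let $P_z$ be the set of neighbors of $f(z)$ that have no other neighbor in $f(S^\circ\cup S^*)$. These sets are disjoint, and $|N(f(z))\setminus P_z|\leq2\sqrt n$ because $z$ is not crowded. They also avoid the range of $\psi$. Indeed, a center has at least two neighbors in $f(S^\circ)$, and $Y$ lies within distance $R$ of $x$ while $|f(z)+x|>R+1$.

Condition on the labels outside $\bigcup_zP_z$. Together with the record, they determine $\sigma'$ on all neighbors of $S$, and hence determine $T'(z)$ for $z\in S^*$. For the record to arise, each of these types must be regular and equal to $T(f(z))$. The types $T(f(z))$, $z\in S^*$, are conditionally independent. So by \eqref{eq-conditional}, the record arises with probability at most $(2^{-n}e^{-\Delta})^r$.

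Thus, for given $s,\ell,r$ with $\Delta r\geq4s\sqrt n+4\ell\log n$, the probability that some record arises is at most $e^{-s\sqrt n}$. The sum over $s\geq n$, $\ell\leq ns$ and $r\leq s$ is $o(1)$. Outside this event we always have $nr\leq4L^2(s\sqrt n+\ell\log n)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-1}]
Assume the conclusions of Lemmas~\ref{lem-centers} and~\ref{lem-isolated}. The rest of the argument is deterministic. To lighten the notation take $x=\emptyset$. Consider the chart induced on $S=S_k(x)$, for which $Y=S_{k+1}(x)$ and $|Y|=s(n-k)/(k+1)$.

Let $r$ be the number of isolated vertices. A vertex of $Y$ that is not rich has at least $k/2$ isolated neighbors, so there are at most $2nr/k$ such vertices. Lemma~\ref{lem-isolated} with $\psi=g$, combined with Lemma~\ref{lem-centers}(a), gives
\[
nr\leq L^3\cdot\frac{2nr}{k}+\tO(s\sqrt n)=\frac2L\,nr+\tO(s\sqrt n).
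\]
Hence $nr=\tO(s\sqrt n)$. Together with Lemma~\ref{lem-centers}(c), this shows that
\begin{equation}\label{eq-cliques}
N(y)\cap S\subset S^\circ\quad\mbox{and}\quad f(N(y)\cap S)\subset N(g(y))\qquad\mbox{for almost all }y\in Y.
\end{equation}

We now construct a similar map one level down. For a $(k-1)$-set $K$, let $p(K)$ be a vertex adjacent to as many as possible of the points $f(K+a)$ with $K+a\in S^\circ$, and let $d(K)$ be that number. Choose $K$ and distinct $a_1,\ldots,a_5\notin K$ uniformly at random. Each $K+a_i+a_j$ is uniform on $Y$. So by \eqref{eq-cliques}, with probability $1-\tO(n^{-1/2})$ the five sets $K+a_i$ lie in $S^\circ$ and their images are pairwise at distance 2.

Five vertices that are pairwise at distance 2 have a common neighbor. (Translate one of them to $\emptyset$. The others become four pairwise intersecting 2-sets, and these share an element.) This common neighbor is determined by the first four vertices. So, given $K,a_1,\ldots,a_4$, the event above has probability at most $d(K)/(n-k+1)$. Therefore the mean of $d(K)/(n-k+1)$ is $1-\tO(n^{-1/2})$. In particular $p(K)$ is heavy for almost all $K$, and for almost all pairs $(K,a)$ with $a\notin K$ we can define $\theta(K,a)\in[n]$ by
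\begin{equation}\label{eq-theta}
f(K+a)=p(K)+\theta(K,a).
\end{equation}
Since $f$ is injective, $\theta(K,\cdot)$ is injective on its domain. Below, an identity involving $\theta$ includes the assertion that its terms are defined.

For almost all triples $(K,a,b)$ with $a,b\notin K$ distinct, both $p(K)$ and $g(K+a+b)$ are common neighbors of $f(K+a)$ and $f(K+b)$. They are different, because the first is heavy and the second is light. So the four vertices form a 4-cycle. Opposite edges of a 4-cycle have the same direction, and hence
\[
g(K+a+b)+f(K+a)=\{\theta(K,b)\}.
\]
The left side depends only on $K+a$ and $b$. Consequently,
\begin{equation}\label{eq-one-step}
\theta(K,b)=\theta(K',b)\quad\mbox{for almost all $(K,K',b)$ with $|K+K'|=2$ and $b\notin K\cup K'$.}
\end{equation}

Now let $K_0$, $K$ and $b\in[n]$ be independent and uniform. With probability $1-O(k^2/n)$ the sets $K_0$, $K$ and $\{b\}$ are pairwise disjoint. In that case we pass from $K_0$ to $K$ in $k-1$ steps, each of which removes a random remaining element of $K_0$ and adds a random new element of $K$. By symmetry, each step together with $b$ is uniform over the triples in \eqref{eq-one-step}. A union bound over the steps gives $\theta(K_0,b)=\theta(K,b)$ with probability $1-\tO(n^{-1/2})$. Fix a $K_0$ for which this holds conditionally, and extend $\theta(K_0,\cdot)$ to a permutation $\pi$ of $[n]$.

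By \eqref{eq-theta}, we now have $f(K+a)+\pi(K+a)=p(K)+\pi(K)$ for almost all $(K,a)$. So the map $I\mapsto f(I)+\pi(I)$ takes equal values on almost all pairs of $k$-sets at distance 2. By the same path argument, it takes equal values on almost all pairs of $k$-sets. Hence it equals some constant $\alpha(x)$ on almost all $k$-sets.
\end{proof}

\subsection{Proofs for Step 2}

The maps produced by Proposition~\ref{prop-1} come from a family of only $2^nn!$ maps, which is small enough for a direct union bound.

\begin{proof}[Proof of Proposition~\ref{prop-2}]
Let $v,v'$ be non-adjacent, possibly equal, vertices and let $\pi,\pi'$ be permutations of $[n]$. Then $v'+\pi'(I)$ and $v+\pi(I)$ are non-adjacent for almost all $k$-sets $I$. Indeed, they are never adjacent if $|v+v'|$ is even or exceeds $2k+1$. Otherwise $3\leq|v+v'|\leq2k+1$, and for almost all $I$ both $\pi(I)$ and $\pi'(I)$ are disjoint from $v+v'$.

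The non-adjacent pairs $(v'+\pi'(I),\,v+\pi(I))$ thus form a test list of length $(1-o(1))\binom nk\geq n^2$. There are at most $(2^nn!)^2=e^{O(n\log n)}$ such lists. By Lemma~\ref{lem-tests}, with probability $1-o(1)$ at least a fraction $\delta/8$ of the tests fail in each of them. Assume this, as well as the conclusion of Proposition~\ref{prop-1}.

Take a reassembly and let $x\sim x'$. Since $x'+I\sim x+I$, the label $\sigma'(x'+I)$ occurs in $T'(x+I)$. For almost all $I$ this label is $\sigma(\alpha(x')+\pi_{x'}(I))$, and this type is regular and equal to $T(\alpha(x)+\pi_x(I))$. If $\alpha(x)$ and $\alpha(x')$ were non-adjacent, almost all tests in one of our lists would pass. Hence $\alpha(x)\sim\alpha(x')$.

Next, $\alpha$ is injective. If $\alpha(x)=\alpha(x')$, then $f(S_k(x))$ and $f(S_k(x'))$ both contain almost all of $S_k(\alpha(x))$. Since $f$ is injective, $S_k(x')$ then contains almost all of $S_k(x)$. But for $x\neq x'$, the relation $x+I\in S_k(x')$ requires that $|x+x'|\leq2k$ and that $I$ meets $x+x'$. This holds for at most a fraction $2k^2/n$ of the $k$-sets $I$. So $\alpha$ is a bijection that maps edges to edges, that is, an automorphism.

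Replacing $f$ by $f\circ\alpha^{-1}$, we may assume that $f$ maps almost all of $S_k(x)$ into $S_k(x)$ for every $x$. We must show that $f$ fixes almost all of $S_{k+1}(x)$. The number of pairs $(j,z)$ with $j\in[n]$, $z\in S_k(x+j)$ and $f(z)\notin S_k(x+j)$ is
\[
n\cdot\tO(n^{-1/2})\binom nk=\tO(n^{-1/2})\binom n{k+1}.
\]
So for almost all $(k+1)$-sets $J$, the set $J'=f(x+J)+x$ satisfies $|J'+j|=k$ for every $j\in J$. Then either $J'=J$ or $|J'|=k-1$. The second case occurs for at most $\binom n{k-1}$ sets $J$, since $f$ is injective. This finishes the proof.
\end{proof}

\subsection{Proofs for Step 3}

For a reassembly $(\sigma',f)$, let $B=\{z:\sigma'(z)\neq\sigma(z)\}$. Note that $f(z)\neq z$ for $z\in B$. Given a vertex $x$, write $B_m=B\cap S_m(x)$. We show first that one disagreement forces many, and then that an outward path which has entered $B$ is unlikely to leave it soon.

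\begin{lemma}\label{lem-growth}
If $\sigma$ is good, then for every reassembly, every $x$ and every $0\le m<R$ we have $|B_{m+2}|\geq\sqrt n\,|B_m|$.
\end{lemma}
\begin{proof}
We may assume that $B_m\neq\emptyset$. Put
\[
w(z)=\sum_{y\in N(z)\cap B_m}\big(\mathbf e_{\sigma'(y)}-\mathbf e_{\sigma(y)}\big).
\]
Two distinct vertices of $S_m(x)$ have equally many common neighbors in $S_{m+1}(x)$ and in $S_{m-1}(x)$. So when we expand the squares, the cross terms cancel and
\[
\sum_{z\in S_{m+1}(x)}\|w(z)\|_2^2-\sum_{z\in S_{m-1}(x)}\|w(z)\|_2^2=2(n-2m)|B_m|.
\]
On $S_{m+1}(x)$ we have $\|w(z)\|_2^2\leq2(m+1)^2$. Hence $w(z)\neq0$ for at least $(n-2m)|B_m|/(m+1)^2$ vertices $z\in S_{m+1}(x)$. If such a $z$ has no neighbor in $B_{m+2}$, then
\[
T(f(z))-T(z)=T'(z)-T(z)=w(z)
\]
is nonzero and has $\ell_1$-norm at most $2R$, so $z$ is closed for $\sigma$. This happens for at most $L^6$ vertices $z$. Therefore
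\[
(m+2)|B_{m+2}|\geq\frac{(n-2m)|B_m|}{(m+1)^2}-L^6,
\]
which implies the claim.
\end{proof}

\begin{lemma}\label{lem-escape}
With probability tending to 1, for every reassembly, every $x$ and every $1\leq m<R$, the number of edges between $B_m$ and $S_{m+1}(x)\setminus B$ is at most
\[
2L^3|B_{m+1}|+\tO(\sqrt n\,|B_m|)+n^2.
\]
\end{lemma}
\begin{proof}
The bound is trivial if $|B_m|<n$. Otherwise consider the chart induced on $S=B_m$. By Lemma~\ref{lem-isolated} with $\psi$ the identity, the isolated vertices are incident to at most $L^3|B_{m+1}|+\tO(s\sqrt n)$ edges. It remains to count the edges between $S^\circ$ and $Y\setminus B$, that is, to bound $\sum_{y\in Y\setminus B}|C_y|$. We split the sum into three parts.

First, let $Y_0$ be the set of $y\in Y$ with $C_y\cap N(y)\neq\emptyset$. Each such $y$ is a common neighbor of $z$ and $f(z)\neq z$ for some $z\in S$. So $|Y_0|\leq2s$, and $Y_0$ contributes at most $2Rs$.

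Second, let $y\notin Y_0\cup B$ be rich. Then $y$ is not its own center and $\sigma'(y)=\sigma(y)$, so $y$ is one of the exceptions in Lemma~\ref{lem-centers}. These vertices contribute $\tO(s\sqrt n)$.

Third, for each $y\in Y\setminus Y_0$ that is not rich and has $C_y\neq\emptyset$, choose $v_y\in C_y$ by a fixed rule. The pairs $(y,v_y)$ form a test list that depends only on the chart. Let $M$ be its length. Write $v_y=f(z)$ with $z\in S$ adjacent to $y$. If $y\notin B$, then $\sigma(y)=\sigma'(y)$ occurs in $T'(z)=T(v_y)$, and the test passes unless $T'(z)$ is irregular. So at most $|B_{m+1}|+nL^6$ tests fail. By \eqref{eq-tests}, $M=O(|B_{m+1}|+s\sqrt n)$. These vertices contribute at most $3LM$. Adding the contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-3}]
Assume that $\sigma$ is good and that the conclusion of Lemma~\ref{lem-escape} holds. Suppose that $B$ occupies at most a quarter of every sphere of radius $k+1$, and yet contains a vertex $x$. Put $b_m=|B_m|/\binom nm$ and $m_0=2L^8$. By Lemma~\ref{lem-growth}, $|B_{m_0}|\geq n^2$.

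Let $z_0=x,z_1,z_2,\ldots$ be the path that flips the coordinates in a uniformly random order, and write $\mathbf P$ for its law. The edge $z_iz_{i+1}$ is uniform among the $(n-i)\binom ni=(i+1)\binom n{i+1}$ edges between $S_i(x)$ and $S_{i+1}(x)$. So for $m_0\leq i<R$, Lemma~\ref{lem-escape} gives
\begin{equation}\label{eq-exit}
\mathbf P(z_i\in B,\ z_{i+1}\notin B)\leq L^{-5}b_{i+1}+\tO(n^{-1/2})\,b_i+\frac{2b_{m_0}}n.
\end{equation}
For the last term we used $n^2/\binom ni\leq|B_{m_0}|/\binom n{m_0}=b_{m_0}$.

Let $m_0\leq m\leq R-k-1$ satisfy $b_m\geq b_{m_0}$. Given $z_m$, the vertex $z_{m+k+1}$ is uniform on a subset of $S_{k+1}(z_m)$ of relative size $\binom{n-m}{k+1}/\binom n{k+1}=1-o(1)$. It therefore lies outside $B$ with probability at least $1/2$. By \eqref{eq-exit},
\[
\frac{b_m}2\leq\mathbf P(z_m\in B,\ z_{m+k+1}\notin B)\leq\sum_{i=m}^{m+k}\mathbf P(z_i\in B,\ z_{i+1}\notin B)\leq\frac{2(k+1)}{L^5}\max_{m\leq i\leq m+k+1}b_i.
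\]
Since $k=L^4$, there is some $i$ with $m<i\leq m+k+1$ and $b_i\geq e\,b_m$.

Starting from $m_0$, apply this $\lceil m_0\log n\rceil+1$ times. This is allowed, because all the radii involved are $O(L^{12}\log n)=o(R)$. Since $b_{m_0}\geq n^{-m_0}$, we arrive at a density $b_i>1$, which is impossible. Hence $B$ is empty.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBN17} P.~Balister, B.~Bollob\'as and B.~Narayanan. Reconstructing random jigsaws. arXiv:1707.04730.

\bibitem{Chen26} Y.~Chen. The second reconstruction transition for random graphs from 2-neighborhoods. arXiv:2611.07890.

\bibitem{DPZ23} Y.~Demidovich, Y.~Panichkin and M.~Zhukovskii. Reconstruction of graph colourings. arXiv:2308.01671.

\bibitem{DL23} J.~Ding and H.~Liu. Shotgun assembly threshold for lattice labeling model. \emph{Probab. Theory Related Fields} 187 (2023).

\bibitem{GGJ26} J.~Gaudio, C.~K.~Guan and A.~Jin. Shotgun assembly of the non-uniform labeled lattice model. arXiv:2611.05532.

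\bibitem{GM22} J.~Gaudio and E.~Mossel. Shotgun assembly of Erd\H{o}s--R\'enyi random graphs. arXiv:2010.14661.

\bibitem{Hart76} S.~Hart. A note on the edges of the $n$-cube. \emph{Discrete Math.} 14 (1976).

\bibitem{HT21} H.~Huang and K.~Tikhomirov. Shotgun assembly of unlabeled Erd\H{o}s--R\'enyi graphs. arXiv:2108.09636.

\bibitem{JKRS22} T.~Johnston, G.~Kronenberg, A.~Roberts and A.~Scott. Shotgun assembly of random graphs. arXiv:2211.14218.

\bibitem{Martinsson19} A.~Martinsson. A linear threshold for uniqueness of solutions to random jigsaw puzzles. \emph{Combin. Probab. Comput.} 28 (2019). arXiv:1701.04813.

\bibitem{McDiarmid89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, Cambridge University Press, 1989.

\bibitem{MR19} E.~Mossel and N.~Ross. Shotgun assembly of labeled graphs. \emph{IEEE Trans. Network Sci. Eng.} 6 (2019). arXiv:1504.07682.

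\bibitem{PRS22} M.~Przykucki, A.~Roberts and A.~Scott. Shotgun reconstruction in the hypercube. \emph{Random Structures Algorithms} 60 (2022). arXiv:1907.07250.

\bibitem{Reimer00} D.~Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000).

\bibitem{Warnke16} L.~Warnke. On the missing log in upper tail estimates. arXiv:1612.08561.

\end{thebibliography}

\end{document}
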